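\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\RTM}{\mathrm{RTM}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\G}{\mathcal{G}}

\title{Conjugacy is undecidable in every overgroup of $2V$\\ and of the group of reversible cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finitely generated group containing the Brin--Thompson group $2V$ has undecidable conjugacy problem. The same holds for a finitely generated group of reversible cellular automata, and for a finitely generated group of reversible Turing machines. No assumption is made on the overgroup or on the embedding: in these groups, being conjugate by an involution is recursively inseparable from having different orders. The Turing degrees of the conjugacy problems of the overgroups are exactly the PA degrees. As a consequence, dynamical conjugacy is undecidable in every faithful action, which proves a conjecture of Salo. We also show that the diffeomorphism group of any manifold of positive dimension contains a finitely generated group with decidable word problem, all of whose finitely generated overgroups have undecidable conjugacy problem.
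\end{abstract}

\section{Introduction and main results}

Among the decision problems of Dehn \cite{De11}, the word problem behaves well under embeddings: if it is undecidable in a finitely generated (f.g.) group, then it is undecidable in every f.g.\ overgroup. The conjugacy problem does not. The group $F_2\times F_2$ has decidable conjugacy problem, but some of its f.g.\ subgroups do not \cite{Mi71}. So a proof that conjugacy is undecidable in a group may only show that the group is short of conjugators, a defect that a larger group could repair.

Very often it can be repaired. Olshanskii and Sapir \cite{OlSa05} proved that every countable group with decidable power problem embeds in a finitely presented group with decidable conjugacy problem. A decidable word problem is not enough. A counterexample with torsion is attributed to Macintyre in \cite[Problem 5.21]{Kou}, and Darbinyan \cite{Da21} found torsion-free ones, answering a question of Collins. These groups were built for the purpose. In this paper we show that the same phenomenon occurs in familiar groups, which were defined for unrelated reasons by simple actions on Cantor space.

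Our starting point is the paper \cite{Sa20} of Salo. He proved that conjugacy is undecidable in the automorphism group $\Aut(A^\Z)$ of a full shift, that is, the group of reversible cellular automata (RCA). He also proved this for $2V$, and for the groups $\RTM(s,q)$ of reversible Turing machines with $s\ge 2$ symbols and $q$ states. For RCA he obtained more: there is a f.g.\ subgroup whose conjugacy problem stays undecidable in all f.g.\ overgroups \emph{inside $\Homeo(A^\Z)$}. He conjectured an analogous statement for $2V$ and for both standard actions of $\RTM(s,q)$. Recently \cite{Sa26} he proved that topological conjugacy is undecidable in $2V$ and in the moving-tape action of $\RTM(s,q)$, leaving the moving-head action aside.

In both papers, non-conjugacy is detected by the topological dynamics of a particular action, so the arguments say nothing about an overgroup to which the action does not extend. We detect it by the order of an element, which every embedding preserves. Using orders in this way is the idea behind Macintyre's example. The work lies in making the two elements exactly conjugate in one case, on all configurations including the ones that code no computation, while giving them different orders in the other.

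\subsection{Main results}

Let $L_i$ be the set of $n\in\N$ such that the $n$th program halts with output $i$. No computable set contains $L_0$ and is disjoint from $L_1$. A function into a f.g.\ group is \emph{computable} if it is computable as a function into words over the generators.

\begin{theorem}\label{thm:Main}
Let $G$ be $2V$, or $\RTM(s,q)$ with $s\geq 2$, or $\Aut(A^\Z)$ with $|A|\geq 2$. There are a f.g.\ subgroup $K\leq G$ and computable functions $\alpha,\beta:\N\to K$ such that
\begin{enumerate}
\item if $n\in L_0$, then $\alpha(n)$ and $\beta(n)$ have finite order and are conjugate by an involution of $K$;
\item if $n\in L_1$, then $\alpha(n)$ has finite order and $\beta(n)$ has infinite order.
\end{enumerate}
\end{theorem}

The only input about Turing machine dynamics is the undecidability of periodicity, due to Kari and Ollinger \cite{KaOl08}. Unlike \cite{Sa20,Sa26}, we use only the statement of their theorem, and never look inside their machines.

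We can say exactly how hard conjugacy has to be in an overgroup. A Turing degree is a \emph{PA degree} if it computes a set that contains $L_0$ and is disjoint from $L_1$.

\begin{theorem}\label{thm:Degrees}
Let $K$ be $2V$, or any group $K$ as in Theorem~\ref{thm:Main}. The Turing degrees of the conjugacy problems of the f.g.\ groups containing $K$ are exactly the PA degrees. In every recursively presented f.g.\ group containing $K$, the conjugacy problem is $\Sigma^0_1$-complete.
\end{theorem}

The last question of \cite{Sa20} asks whether homeomorphism and diffeomorphism groups of manifolds have \emph{eventually locally undecidable} conjugacy problem. This means that there is a f.g.\ subgroup such that conjugacy is undecidable in all larger f.g.\ subgroups. By adapting the method of \cite{Da21}, we show that they do, and for a reason that has nothing to do with the word problem.

\begin{theorem}\label{thm:Diff}
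Let $M$ be a smooth manifold of positive dimension. The group of compactly supported $C^\infty$ diffeomorphisms of $M$ has a $3$-generated subgroup with decidable word problem that embeds in no f.g.\ group with decidable conjugacy problem.
\end{theorem}

\subsection{Corollaries and alternate wordings}

If $H$ is a f.g.\ group containing $K$, a fixed substitution turns words over the generators of $K$ into words over those of $H$. The set of $n$ for which $\alpha(n)$ and $\beta(n)$ are conjugate in $H$ contains $L_0$ and misses $L_1$. This gives the statement in the title.

\begin{corollary}\label{cor:Over}
Let $K$ be as in Theorem~\ref{thm:Main}. Every f.g.\ group containing a copy of $K$ has undecidable conjugacy problem. In particular, this is true of every f.g.\ group containing $2V$.
\end{corollary}

A group of RCA is \emph{f.g.-universal} if it contains a copy of every f.g.\ subgroup of $\Aut(A^\Z)$. The corollary applies to all f.g.\ overgroups of such groups. One example is the group generated by the partial shifts and symbol permutations of $(\{0,1\}\times\{0,1,2\})^\Z$ \cite{Sa18}. It also follows that conjugacy is eventually locally undecidable in $\Aut(X)$ whenever $\Aut(A^\Z)$ embeds in $\Aut(X)$. In \cite{Sa20} this was shown for embeddings that come from an explicit simulation.

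Next, a permutation of finite order has no quotient or subsystem of infinite order. So Theorem~\ref{thm:Main} applies to all actions at once.

\begin{corollary}\label{cor:Actions}
Let $K$ be as in Theorem~\ref{thm:Main}, acting faithfully on a set $X$. The following sets of pairs $(f,g)\in K^2$ are recursively inseparable:
\begin{itemize}
\item the pairs that are conjugate in $K$;
\item the pairs such that $(X,g)$ is neither a factor nor a subsystem of $(X,f)$, even by an arbitrary equivariant map of sets.
\end{itemize}
\end{corollary}

Applied to $2V$ and to the moving-tape and moving-head actions of $\RTM(s,q)$, this proves the conjecture of \cite{Sa20} in full. Applied to $A^\Z$, it shows that one cannot decide whether one RCA is a factor of another, a problem also raised there.

\section{Definitions and conventions}

We write $h^g=g^{-1}hg$ and $[g,h]=ghg^{-1}h^{-1}$, and compose maps from right to left.

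Let $\Sigma$ be a finite alphabet and $Q$ a finite set of states. A \emph{configuration} is a triple $(x,i,q)\in\Omega=\Sigma^\Z\times\Z\times Q$, consisting of a tape, a head position and a state. A \emph{rule} of radius $r$ is given by words $u,u'\in\Sigma^{2r+1}$, states $q,q'$, and an integer $d$ with $|d|\le r$. It applies to $(x,i,q)$ when $x_{[i-r,i+r]}=u$. It replaces this word by $u'$, changes the state to $q'$, and moves the head to $i+d$. Each rule is a partial injection of $\Omega$.

A \emph{machine} is a bijection of $\Omega$ given by finitely many rules with disjoint domains. The machines form the group $\RTM(|\Sigma|,|Q|)$ of \cite{BaKaSa25}. A machine that never moves the head is a \emph{local permutation}. A machine is \emph{classical} if it reads and writes only the cell under the head, and moves by at most one cell.

The action on $\Omega$ is the \emph{moving-head} model. Recentering the tape at the head gives the \emph{moving-tape} action on $\Sigma^\Z\times Q$, which is faithful when $|\Sigma|\geq 2$. Reading the two halves of the tape outward from the head identifies $\RTM(2,1)$ with a subgroup of Brin's group $2V$ \cite{Br04}; see \cite{BeBl17,BaKaSa25}. Equality of machines is decidable, as is equality in $2V$ and in $\Aut(A^\Z)$.

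We use three known results. The first is \cite[Theorem~8]{KaOl08}, in the form used in \cite{Sa20,Sa26}.

\begin{lemma}\label{lem:KO}
From a program $e$ one can compute a classical machine $M_e$ that has finite order if and only if $e$ halts.
\end{lemma}

The second is \cite[Lemma~3]{Sa18}.

\begin{lemma}\label{lem:Gates}
If $|B|\geq 3$ and $m\geq 2$, then $\Alt(B^m)$ is generated by even permutations of $B^2$ applied in pairs of adjacent coordinates.
\end{lemma}

The third is the effective form of f.g.-universality \cite[Lemmas~6 and~7]{Sa18}; see also \cite[Lemma~2]{Sa20}.

\begin{lemma}\label{lem:Universal}
Let $|A|\geq 2$. There are a f.g.\ group $K_A\leq\Aut(A^\Z)$ and an algorithm with the following property. Given finitely many RCA on any full shift, it outputs words over the generators of $K_A$ that define an embedding into $K_A$ of the group these RCA generate.
\end{lemma}

\section{Conjugacy of one-head machines}

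In this section we construct, for each $n$, two machines $\alpha_n,\beta_n$ whose alphabet and state set depend on $n$. Section~\ref{sec:Engineering} moves them into a fixed f.g.\ group.

Here is the plan. We build a locally defined graph on configurations, whose components have bounded size if the program halts. Some vertices are starting points of a simulation of the program, and some are accepting endpoints. We take two copies of this graph, and join accepting endpoints to starting points in two slightly different ways. If no start leads to acceptance, the two resulting graphs are isomorphic. Otherwise the first still has bounded components, but the second has an infinite one. The machines $\alpha_n$ and $\beta_n$ walk around these graphs.

\subsection{The main construction}

Let $T_n$ be an ordinary deterministic Turing machine, not necessarily reversible, with tape alphabet $\Gamma$ and state set $\Theta$. It works on the cells $1,2,\dots$, starts on cell $1$ of a blank tape, and simulates the $n$th program. If the program outputs $1$, then $T_n$ enters a state $\acc$, in which it moves right forever. If the program halts with any other output, then $T_n$ stops. When the program halts, let $D_n$ be the number of cells that $T_n$ has used at that moment.

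We first need a periodic machine that sweeps over enough space.

\begin{lemma}\label{lem:Sweeper}
From $n$ one can compute a classical machine $g_n$ with the following property. If the $n$th program halts, then $g_n$ has finite order, and along some orbit its head visits at least $D_n$ cells.
\end{lemma}

\begin{proof}
By the recursion theorem, we can compute from $n$ a program $e$ that does the following. It runs $T_n$ until the $n$th program halts, and so finds $D_n$. It then searches for a finite run of $M_e$ that visits at least $D_n$ cells, and halts when it finds one. Put $g_n=M_e$.

Suppose that the $n$th program halts but $e$ does not. Then every orbit of $M_e$ visits fewer than $D_n$ cells. So the orbits have bounded size and $M_e$ has finite order, contrary to Lemma~\ref{lem:KO}. Hence $e$ halts, which gives both claims.
\end{proof}

Fix $n$, and let $g=g_n$ have alphabet $\Sigma_2$ and state set $Q$. Put
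\[
\Sigma_1=\Gamma\;\sqcup\;(\Gamma\times\Theta)\;\sqcup\;\{\square\}\;\sqcup\;\{\triangleright_q : q\in Q\}.
\]
Symbols in $\Gamma\times\Theta$ are \emph{pointers}, and represent the head of $T_n$. Write $p_0$ for the pointer with the blank symbol and the initial state. The symbol $\square$ stands for a cell that $T_n$ has not yet used, and the symbols $\triangleright_q$ are \emph{posts}.

Our alphabet $\Sigma$ consists of the two-track symbols $\Sigma_1\times\Sigma_2$ and any finite number of \emph{junk} symbols. We define two partial maps $P$ and $J$ on $\Omega=\Sigma^\Z\times\Z\times Q$. Both are undefined if there is junk within distance $4$ of the head.

The map $P$ performs two steps, and is undefined if a requirement in either step fails.
\begin{enumerate}
\item[(a)] If the first track has a pointer under the head, apply one transition of $T_n$ to this pointer, treating $\square$ as a blank. We require that the transition exists. If the pointer moves, we require that its new cell either holds a symbol of $\Gamma$, or holds a $\square$ whose right neighbor is also $\square$.
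\item[(b)] Apply $g$ to the second track, the head position and the state. We require that the head does not end up on a post, and does not step to the right from a $\square$ onto a symbol other than $\square$.
\end{enumerate}
So the head moves as $g$ dictates, and $T_n$ advances whenever the head is on its pointer. The map $P$ need not be injective.

Let $\Start$ and $\Fin$ be the sets of configurations whose first track reads
\[
\triangleright_q\ \underline{p_0}\ \square
\qquad\text{and}\qquad
\underline{(a,\acc)}\ \square\ \triangleright_q\ p_0\ \square ,
\]
respectively, for some $q\in Q$ and $a\in\Gamma$. The head is on the underlined cell. For $\Fin$ we also ask that there is no junk within distance $4$ of the head. Requirement (a) fails on $\Fin$, so $P$ is undefined there. The map $J:\Fin\to\Start$ moves the head three cells to the right, and sets the state to the $q$ written on the post.

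We will consider directed graphs in which every vertex has at most one outgoing edge. Components are always taken in the undirected sense. In such a graph, the forward orbits of any two vertices of a component eventually merge. Thus a component contains at most one vertex with no outgoing edge. Also, a component that contains an infinite forward orbit without repetitions is a tree.

\begin{lemma}\label{lem:P}
Suppose that the $n$th program halts.
\begin{enumerate}
\item There is an $N$ such that every component of the graph of $P$ has at most $N$ vertices.
\item If the $P$-orbit of a configuration in $\Start$ reaches $\Fin$, then $n\in L_1$.
\item If $n\in L_1$, then some junk-free configuration has an infinite forward orbit under $P\cup J$, along which the head tends to $+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Project a configuration to its second track, head position and state, reading junk as some fixed symbol. Every edge of $P$ projects to an application of $g$, so a whole component projects into one $g$-orbit. If $g$ has order $p$, the head positions in a component are therefore within distance $p$ of each other. An edge changes the tape only near the head. So the size of a component is bounded in terms of $p$, $|\Sigma|$ and $|Q|$.

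(2) We claim that the following holds all along the orbit. To the right of the initial post, the first track begins with $w\,\square^k$, where $w$ is a configuration reached by $T_n$ on blank input, $1\le k\le\infty$, and the run of $\square$s is maximal. Moreover, the head is on a cell of $w\,\square^k$.

This is true at the start. The only pointer in $w\,\square^k$ is the one in $w$. So step (a) either does nothing or performs a true step of $T_n$, and it never uses up the last $\square$. Step (b) cannot take the head out at either end. This proves the claim. If the orbit reaches $\Fin$, then the pointer of $w$ is in state $\acc$, so $n\in L_1$.

(3) By Lemma~\ref{lem:Sweeper}, there is a periodic $g$-orbit whose head visits exactly the cells $[1,m]$, for some $m\geq D_n$. Choose a configuration $(y,1,q)$ on it. Form a block on the cells $[0,m+1]$ whose first track is $\triangleright_q\,p_0\,\square^m$ and whose second track is $y_{[0,m+1]}$. Repeat this block periodically, and start with the head at $1$ in state $q$.

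The head follows the chosen $g$-orbit, so it keeps returning to every cell of $[1,m]$. Hence $T_n$ keeps advancing. It enters $\acc$ without leaving $[1,m]$, and its pointer then travels to $m$. Cell $m+1$ holds $\square$ throughout, so no requirement fails during this time. Once the pointer is at $m$ in state $\acc$, the next visit of the head to $m$ gives a configuration in $\Fin$. Now $J$ puts the head, in state $q$, on the pointer of the next block. That block is untouched, so the process repeats forever.
\end{proof}

Write $P$ and $J$ as unions of rules $R_1,\dots,R_k$ of radius $4$ with disjoint domains. No junk symbol occurs in these rules. We define two graphs $\G_\alpha$ and $\G_\beta$ on the vertex set $\Omega\times\{0,1\}$. Each edge is labeled by the number $j$ of the rule that produces it. Both graphs have the edges
\[
(c,b)\to(Pc,b)\qquad\text{for } c\in\operatorname{dom}P,\ b\in\{0,1\}.
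\]
In addition, for each $c\in\Fin$ there is the edge
\[
(c,0)\to(Jc,1)\ \text{ in }\G_\alpha,
\qquad\qquad
(c,1)\to(Jc,1)\ \text{ in }\G_\beta .
\]
In both graphs, a vertex has at most one outgoing edge, and at most one incoming edge with any given label.

We turn the graphs into machines by the Euler tour technique of Sipser \cite{Si80} and Lange, McKenzie and Tapp \cite{LaMcTa00}. Add to the state the bit $b$ and a \emph{port} from $\{1,\dots,k\}\times\{+,-\}$. A configuration is now a vertex together with a port. Let $\rho$ permute the $2k$ ports in a single cycle.

For either graph, let $\iota_j$ exchange $(v,(j,+))$ with $(v',(j,-))$ whenever $v\to v'$ is an edge with label $j$, and fix all other configurations. This is a machine, and the $\iota_j$ have disjoint supports. The \emph{tour} of the graph is the machine $\rho\,\iota_1\cdots\iota_k$. Let $\alpha_n$ be the tour of $\G_\alpha$ and $\beta_n$ the tour of $\G_\beta$. Both are computable from $n$.

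\begin{lemma}\label{lem:Finite}
If the $n$th program halts, then $\alpha_n$ has finite order.
\end{lemma}

\begin{proof}
Each of the two layers $b=0$ and $b=1$ is a copy of the graph of $P$. The other edges of $\G_\alpha$ all go from layer $0$ to layer $1$. A $P$-component in layer $0$ emits at most one of them, since it contains at most one element of $\Fin$.

So a component of $\G_\alpha$ is either a single $P$-component, or one $P$-component in layer $1$ together with at most $kN$ $P$-components in layer $0$. It has at most $N+kN^2$ vertices. A tour never leaves a component, so the orbits of $\alpha_n$ have bounded size.
\end{proof}

\subsection{What to do when the output is $0$}

Let $U\subset\Omega$ be the set of configurations whose forward $P$-orbit ends in $\Fin$. Let $\kappa_n$ flip the bit $b$ when the underlying configuration is in $U$, and do nothing otherwise.

\begin{lemma}\label{lem:Zero}
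If $n\in L_0$, then $\kappa_n$ is a local permutation of order two, and $\beta_n=\kappa_n\alpha_n\kappa_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}(1), an orbit that reaches $\Fin$ does so within $N$ steps. So membership in $U$ depends only on the state and on a bounded window around the head. Since $U\ne\emptyset$, the map $\kappa_n$ is a local permutation of order two.

The set $U$ is a union of $P$-components, so $\kappa_n$ permutes the $P$-edges and preserves their labels. We have $\Fin\subset U$, while $\Start\cap U=\emptyset$ by Lemma~\ref{lem:P}(2). Hence, for $c\in\Fin$, the map $\kappa_n$ takes the edge $(c,0)\to(Jc,1)$ to the edge $(c,1)\to(Jc,1)$. Thus it is a label-preserving isomorphism from $\G_\alpha$ to $\G_\beta$. It commutes with $\rho$, so it conjugates one tour to the other.
\end{proof}

\subsection{What to do when the output is $1$}

\begin{lemma}\label{lem:One}
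If $n\in L_1$, then $\beta_n$ has an infinite orbit consisting of junk-free configurations.
\end{lemma}

\begin{proof}
Layer $1$ of $\G_\beta$ is the graph of $P\cup J$. By Lemma~\ref{lem:P}(3), it has a junk-free component that is an infinite tree. Suppose that $O$ is a finite orbit of $\beta_n$ over this tree. We show that $(v,p)\in O$ implies $(v,\rho p)\in O$.

If no edge is attached to the port $p$ of $v$, then $\beta_n(v,p)=(v,\rho p)$. Otherwise the tour crosses an edge from $v$ to a neighbor $v'$. It is periodic and the component is a tree, so it later crosses the same edge back. That step ends in $(v,\rho p)$.

Hence $O$ contains all ports at $v$, and therefore visits all neighbors of $v$. By induction it visits the whole tree, a contradiction.
\end{proof}

\section{Permutation engineering}\label{sec:Engineering}

We have no computable bound on the radius of $\kappa_n$. So we need a f.g.\ group that contains $\alpha_n$, $\beta_n$, and every map that $\kappa_n$ could turn out to be.

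\subsection{Turing machines and $2V$}

Let $A=\{0,\dots,s-1\}$ with $s\geq 2$. We view $\RTM(s,1)$ in the moving-tape model, acting on $A^\Z$, and write a dot just before cell $0$. Let $\mu$ be the machine that fixes $z$ if $z_0\neq0$, and otherwise acts by
\[
\cdots z_{-1}\,.\,0\,z_1z_2\cdots\ \longmapsto\ \cdots z_{-1}z_1\,.\,0\,z_2\cdots .
\]
Let $K_s$ be generated by $\mu$, the shift, and the permutations of the contents of the cells $0,1,2,3$.

\begin{lemma}\label{lem:LP}
The group $K_s$ contains all local permutations.
\end{lemma}

\begin{proof}
Put $B=A^2$. A local permutation permutes the contents $B^m$ of some window of even length. By Lemma~\ref{lem:Gates}, it lies in $K_s$ if this permutation is even. If $s$ is even, we make it even by enlarging the window. If $s$ is odd, a transposition of two values of one $B$-coordinate is an odd permutation of $B^m$, and it lies in $K_s$.
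\end{proof}

\begin{lemma}\label{lem:TM}
Theorem~\ref{thm:Main} holds for $G=\RTM(s,1)$ with $K=K_s$.
\end{lemma}

\begin{proof}
Choose the number of junk symbols so that $\Sigma$ can be identified with $A^\ell$ for some $\ell$. Code the states of $\alpha_n$ by distinct words in some $A^m$. Do this so that the first digit is $0$ when the port has sign $-$, and $1$ when it has sign $+$. The machines $\rho$, $\iota_j$ and $\kappa_n$ are extended by the identity on unused state codes.

Now write the state on the tape, just before the cell under the head:
\[
(x,i,q)\ \longmapsto\ \cdots x_{i-2}\,x_{i-1}\,.\,q\,x_i\,x_{i+1}\cdots\ \in A^\Z .
\]
This identifies the moving-tape space $\Sigma^\Z\times A^m$ with $A^\Z$. It embeds the group of machines over $(\Sigma,A^m)$ in $\RTM(s,1)$, and it takes local permutations to local permutations. So the images of $\rho$ and, for $n\in L_0$, of $\kappa_n$ lie in $K_s$.

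Let $\nu$ be the machine over $(\Sigma,A^m)$ that moves the head one cell to the right if the first digit of the state is $0$, and otherwise does nothing. Its image and $\mu^\ell$ both preserve the set $\{z:z_0=0\}$. Both move the head by $\ell$ on this set, and fix its complement pointwise. So they differ by a local permutation, and the image of $\nu$ is in $K_s$.

Suppose the rule $R_j$ moves the head by $d$. Let $\lambda_j$ be defined like $\iota_j$, but with the head movement of $R_j$ omitted. Then $\lambda_j$ is a local permutation, and $\iota_j=\nu^{d}\lambda_j\nu^{-d}$. Therefore the images $\alpha(n),\beta(n)$ of $\alpha_n,\beta_n$ lie in $K_s$ for every $n$. Words representing them can be found by search, since equality of machines is decidable. Lemmas~\ref{lem:Finite}, \ref{lem:Zero} and~\ref{lem:One} finish the proof.
\end{proof}

\subsection{Cellular automata}

The group $K_s$ contains an infinite simple group of local permutations. It is therefore not residually finite, and does not embed in $\Aut(A^\Z)$. So we argue separately for RCA.

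Use a single junk symbol $\#$, and put $\Sigma_0=\Sigma_1\times\Sigma_2$. Add to the state a \emph{direction} $e\in\{-1,1\}$ and a dummy from $\{0,1,2,3\}$, both ignored by $\alpha_n$, $\beta_n$ and $\kappa_n$. Call the enlarged state set $Q'$. The bit $b$ and the dummy together form the \emph{register}, which takes values in an eight-element set $W$. Flipping $b$ is an even permutation of $W$.

Let $\Omega_0$ be the set of configurations whose non-junk cells form an interval $I$, finite or infinite, that contains the head. Let $\mathcal M$ be the group of permutations of $\Omega_0$ that keep $I$ fixed and are given, along with their inverses, by finitely many rules. The rules $R_j$ involve no junk, so $\alpha_n$ and $\beta_n$ restrict to elements of $\mathcal M$. So does $\kappa_n$ when $n\in L_0$.

The group $\mathcal M$ acts by cellular automata in the standard way. Put
\[
B=(\Sigma_0\times\{\rightarrow,\leftarrow\})\sqcup(\Sigma_0\times Q').
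\]
In a point of $B^\Z$, a \emph{segment} consists of a cell carrying a state, the maximal run of $\rightarrow$-cells on its left, and the maximal run of $\leftarrow$-cells on its right. Distinct segments are disjoint. Padding a segment with $\#$ gives an element of $\Omega_0$.

Given $f\in\mathcal M$, apply it in every segment, redraw the arrows to point to the new head position, and leave all other cells unchanged. The first cell of a segment never carries $\leftarrow$, and the last never carries $\rightarrow$. So the segments are the same before and after this operation. It is also local. We thus obtain an effective embedding $\mathcal M\to\Aut(B^\Z)$, which is injective because every element of $\Omega_0$ occurs as a segment.

Let $\tau\in\mathcal M$ move the head from $i$ to $i+e$ if $i+e\in I$, and otherwise reverse $e$. A \emph{condition of radius $r$} is a set $C\subset\Omega_0$ determined by the cells within distance $r$ of the head and by the state without its register. For $\pi\in\Alt(W)$, let $\pi_C\in\mathcal M$ apply $\pi$ to the register on $C$, and fix everything else. Define the f.g.\ group
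\[
H_n=\langle\,\alpha_n,\ \beta_n,\ \tau,\ \pi_C\ :\ \pi\in\Alt(W),\ C\text{ of radius }1\,\rangle\leq\mathcal M .
\]
The next lemma uses the commutator trick of Barrington \cite{Ba89}, as in \cite{Sa18,Sa20}.

\begin{lemma}\label{lem:Control}
The group $H_n$ contains $\pi_C$ for every $\pi\in\Alt(W)$ and every condition $C$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of conditions $C$ such that $\pi_C\in H_n$ for all $\pi\in\Alt(W)$. It is closed under complements, since $\pi_{\Omega_0\setminus C}=\pi_{\Omega_0}\pi_C^{-1}$. It is closed under intersections, since $[\pi_C,\pi'_{C'}]=[\pi,\pi']_{C\cap C'}$ and $\Alt(W)$ is perfect. It is invariant under $\tau^{\pm1}$, by conjugation.

Starting from any configuration, one of $\tau$ and $\tau^{-1}$ moves the head to the right until it meets $\#$, and the other moves it to the left. The direction $e$ tells us which is which. So the cells within distance $r$ of the head of $c$ are determined by the radius-$1$ windows and directions of the configurations $\tau^j(c)$, $|j|\le r$. Every condition is therefore a Boolean combination of $\tau$-translates of conditions of radius $1$.
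\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We have $\RTM(s,1)\leq\RTM(s,q)$, by ignoring the state, and $\RTM(2,1)\leq 2V$. So Lemma~\ref{lem:TM} covers the first two cases.

For $G=\Aut(A^\Z)$, take $K=K_A$ from Lemma~\ref{lem:Universal}. Given $n$, compute the generators of $H_n$ as RCA on $B^\Z$, and then an embedding $H_n\to K_A$. Let $\alpha(n),\beta(n)$ be the images of $\alpha_n,\beta_n$.

If the $n$th program halts, $\alpha(n)$ has finite order by Lemma~\ref{lem:Finite}. If $n\in L_0$, then $\kappa_n$ is an even permutation of the register applied under a condition, so it lies in $H_n$ by Lemma~\ref{lem:Control}. Its image is an involution conjugating $\alpha(n)$ to $\beta(n)$, by Lemma~\ref{lem:Zero}. If $n\in L_1$, then the infinite orbit of Lemma~\ref{lem:One} lies in $\Omega_0$, so $\beta(n)$ has infinite order.
\end{proof}

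\section{The degree of the conjugacy problem}

We recall two standard facts \cite{JoSo72,So16}. A PA degree computes a path through every infinite computable binary tree. The sets $L_0$ and $L_1$ are effectively inseparable, so every computably enumerable set that contains $L_0$ and misses $L_1$ is $\Sigma^0_1$-complete.

\begin{proof}[Proof of Theorem~\ref{thm:Degrees}]
Let $H\geq K$ be f.g. As observed before Corollary~\ref{cor:Over}, some set separating $L_0$ from $L_1$ many-one reduces to the conjugacy problem of $H$. So this problem has PA degree. If $H$ is recursively presented, then its conjugacy problem is computably enumerable, and hence $\Sigma^0_1$-complete.

Conversely, let $\mathbf d$ be a PA degree. Consider the first-order theory consisting of the group axioms and all true equations and inequations between words in the generators of $K$. It is consistent, and its axioms form a computable set because $K$ has decidable word problem. After adding Henkin constants and axioms, its completions are the paths through an infinite computable binary tree. So $\mathbf d$ computes the elementary diagram of a countable group $H_1\geq K$. In particular, $\mathbf d$ decides conjugacy in $H_1$.

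Choose a set $D$ of degree $\mathbf d$. Let $C_i$ be cyclic of order $2$ if $i\in D$, and of order $3$ otherwise. With its natural enumerated generating set, $H_2=H_1\times\bigoplus_i C_i$ has conjugacy problem of degree exactly $\mathbf d$.

Olshanskii and Sapir \cite[Lemmas~8(6) and~10]{OlSa05} embed any such enumerated group in a $2$-generated group $H$, by sending the generators to a fixed computable sequence of words. They show that elements of $H_2$ that are conjugate in $H$ are conjugate in $H_2$. They also give an algorithm for conjugacy in $H$, which uses $H_2$ only through queries to its word and conjugacy problems. So the conjugacy problem of $H$ has degree $\mathbf d$.
\end{proof}

There are low PA degrees \cite{JoSo72}. Thus some overgroups of $2V$ have a conjugacy problem strictly easier than the halting problem, and the assumption of a recursive presentation in Theorem~\ref{thm:Degrees} cannot be dropped.

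\section{Diffeomorphisms of manifolds}

Orders are of no use for compactly supported diffeomorphisms of the line. Instead we use the idea of Darbinyan \cite{Da21}: if conjugacy is decidable, one can find a conjugator and test it on a second pair of elements. To pass to a f.g.\ group we use a sparse wreath product embedding in the style of \cite{NeNe59}, arranged so that it is smooth.

\begin{proof}[Proof of Theorem~\ref{thm:Diff}]
We work inside one chart. Call a ball $B$ \emph{wandering} for $f$ if the sets $f^j(B)$, $j\in\Z$, are pairwise disjoint. Every ball supports a flow whose nonzero time maps all have infinite order and have wandering balls. For instance, take the flow of $\chi\,\partial/\partial x_1$, where $\chi\ge0$ is a bump function. Its maps tend to the identity in $C^\infty$ as the time tends to $0$.

Choose a compactly supported $t$ with a wandering ball $B'$, and a map $y$ supported in $B'$ with a wandering ball $B\subset B'$. Inside $B$ choose disjoint balls $B_0,B_1,\dots$. For each $n$ we define maps $a_n,a_n',b_n,b_n'$ supported in $B_n$. The first two are nontrivial maps of one flow. The last two are nontrivial maps of another flow, with disjoint support. If the $n$th program halts, let $e\geq1$ be its running time.
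\begin{itemize}
\item If $n\in L_0$, first choose $c_n$ supported in $B_n$, and put the first flow inside a wandering ball of $c_n$. Set $a_n'=a_n^e$, $b_n=a_n^{c_n}$ and $b'_n=b_n^e$.
\item If $n\in L_1$, set $a'_n=a_n^e$ and $b_n'=b_n^{e+1}$.
\item Otherwise, choose flow times with irrational ratio for $a_n,a_n'$, and likewise for $b_n,b_n'$.
\end{itemize}
List the names of all these maps computably as $k_1,k_2,\dots$, adding $c_n$ to the list when $n$ is enumerated into $L_0$. Every $k_i$ has infinite order.

The group $D=\langle k_1,k_2,\dots\rangle$ has decidable word problem. To see this, note that different values of $n$ can be treated separately. If $c_n$ occurs in the word, then we can compute $e$, and we are working in $\Z\wr\Z$. If it does not, we only have to decide equations $a_n^{u}(a_n')^{v}=1$ and $b_n^u(b_n')^v=1$. Unless $u=v=0$, such an equation can hold only if the program halts within $|u|$ steps, and in that case we know the relevant exponent. It follows that $\langle D,y\rangle\cong D\wr\Z$ also has decidable word problem.

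For each $n$, the finitely many maps above can be chosen as close to the identity as we like: choose $c_n$ first, if it is needed, and then take small flow times. So we may assume that $t^{2^i}k_it^{-2^i}$ is within $2^{-i}$ of the identity in the $C^i$ norm. These maps have disjoint supports, so
\[
\varphi=\prod_{i\geq1}t^{2^i}k_it^{-2^i}
\]
is a compactly supported $C^\infty$ diffeomorphism. We claim that $G=\langle t,y,\varphi\rangle$ is the required group.

\emph{The word problem.} Let $w$ be a word of length $L$. Both $y$ and $\varphi$ preserve every ball $t^pB'$. So $w\ne1$ unless the exponent sum of $t$ is zero. In that case, $w$ is a product of factors $t^jy^{\pm1}t^{-j}$ and $t^j\varphi^{\pm1}t^{-j}$ with $|j|\leq L$. Let $v_j$ be the exponent sum of $t^j\varphi t^{-j}$.

The map $w$ is supported on the union of the balls $t^pB'$. On $t^pB'$ it acts as $t^pw_pt^{-p}$, where $w_p\in D\wr\Z$ is computable from $w$ and $p$. For $p<-L$ we have $w_p=1$. For $p>3L$ there is at most one way to write $p=2^i+j$ with $|j|\leq L$. If there is one then $w_p=k_i^{v_j}$, and otherwise $w_p=1$. Hence $w=1$ if and only if all $v_j$ vanish and $w_p=1$ for $|p|\leq3L$. This is decidable.

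\emph{Overgroups.} Write $\hat k=[k,y]$. This map acts as $k$ on $B$, as $yk^{-1}y^{-1}$ on $yB$, and trivially elsewhere. We have $\hat k_i=[t^{-2^i}\varphi t^{2^i},y]$, so these elements lie in $G$ and have computable words.

If $n\in L_0$, then $z=\hat c_n\,(y\hat c_ny^{-1})^2$ acts as $c_n$ on $B$ and as $yc_ny^{-1}$ on $yB$. So $\hat a_n^{\,z}=\hat b_n$. Moreover, $\hat a_n'=\hat a_n^{\,e}$ and $\hat b'_n=\hat b_n^{\,e}$. If $n\in L_1$, then $\hat a_n'=\hat a_n^{\,e}$ and $\hat b_n'=\hat b_n^{\,e+1}\neq\hat b_n^{\,e}$.

Suppose that $H\geq G$ is f.g.\ with decidable conjugacy problem, and hence decidable word problem. Given $n$, test whether $\hat a_n$ and $\hat b_n$ are conjugate in $H$, and reject if they are not. If they are, find $x\in H$ with $\hat a_n^{\,x}=\hat b_n$, and accept if and only if $(\hat a_n')^x=\hat b_n'$. This algorithm always halts. It accepts every $n\in L_0$ and rejects every $n\in L_1$, which is impossible.
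\end{proof}

\section{Questions}

Theorem~\ref{thm:Main} depends on torsion. We have not been able to obtain a torsion-free example inside the groups it concerns.

\begin{question}
Does $2V$ or $\Aut(A^\Z)$ have a torsion-free f.g.\ subgroup that embeds in no group with decidable conjugacy problem?
\end{question}

The machine $T_n$ needs a tape that it can write on. Topological full groups of full shifts consist of machines that only read, yet over $\Z^2$ their torsion problem is already undecidable \cite{BaKaSa25}.

\begin{question}
Does the conclusion of Theorem~\ref{thm:Main} hold for the topological full group of a two-dimensional full shift?
\end{question}

Finally, the proof of Theorem~\ref{thm:Diff} uses bump functions in an essential way.

\begin{question}
Does Theorem~\ref{thm:Diff} have an analog for real-analytic diffeomorphisms of the circle, or of the $2$-sphere?
\end{question}

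\end{document}
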